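\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\aug}{\mathit{Aug}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tc}{T_{\mathit{cone}}}
\newcommand{\Ts}{T_{\mathit{std}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Motivic skein relations for Legendrians]{Motivic skein relations for Legendrian submanifolds of every dimension}
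\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that augmentation numbers of Legendrians in $1$-jet spaces satisfy skein relations in every dimension $n\geq 2$, and that these relations already hold in the Grothendieck ring of schemes over $\Z$. For surfaces, counting points recovers the relations of Rutherford and Sullivan, by a proof that does not need the announced integral version of the cellular DGA. We then show that in each dimension the invariants of Legendrians in $\R^{2n+1}$ span the entire localized Grothendieck ring. As a result, the skein relations do not determine the augmentation numbers, even together with finitely many initial values, and these numbers need not be rational functions of $q^{1/2}$. This answers two questions of Rutherford and Sullivan.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Counting augmentations of the Legendrian contact homology dg-algebra (DGA) over a finite field $\F_q$ gives, after a normalization due to Ng and Sabloff \cite{NS}, a Legendrian isotopy invariant. For links in $\R^3$ these augmentation numbers are values of the ruling polynomial \cite{NS,HR}, which is characterized by skein relations \cite{Ru}. Rutherford and Sullivan \cite[Theorem 1.1]{RS} recently found skein relations for Legendrian surfaces. Their proof uses a cellular model of the DGA, and for $q\neq 2$ it depends on an extension of that model whose proof is deferred to an article in preparation. In this article we prove the relations without that dependence, extend them to all higher dimensions, lift them to the Grothendieck ring, and determine the span of the resulting invariant.

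Throughout, $n\geq 2$ and $M$ is an oriented $n$-manifold. A \emph{Legendrian} is a closed spin Legendrian submanifold $\Lambda\subset J^1M$ with a $\Z$-valued Maslov potential. Let $V(\Lambda)$ be the affine scheme over $\Z$ of graded augmentations of its DGA with $\Z[H_1(\Lambda)]$ coefficients. Put
\[
\chi^*(\Lambda)=\sum_b\eta(|b|),\qquad \eta(k)=\begin{cases}(-1)^k,&k\geq 0,\\ (-1)^{k+1},&k<0,\end{cases}
\]
where the sum runs over Reeb chords. Let $K_0(\mathit{Sch}/\Z)$ be the Grothendieck ring of schemes of finite type over $\Z$, let $\LL=[\A^1]$, and set $\K=K_0(\mathit{Sch}/\Z)[\LL^{\pm1/2},(\LL-1)^{-1}]$. The \textbf{motivic augmentation number} is
\[
R(\Lambda)=\LL^{-\chi^*(\Lambda)/2}\,(\LL-1)^{-b_0(\Lambda)}\,[V(\Lambda)]\in\K,
\]
where $b_i$ denotes a Betti number. Counting $\F_q$-points sends $R(\Lambda)$ to a number $R_\Lambda(q)$, and the augmentation number of \cite{RS} is
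\begin{equation}\label{eq:aug}
\aug_\Lambda(q)=(q-1)^{2b_0(\Lambda)-b_1(\Lambda)}R_\Lambda(q).
\end{equation}
For surfaces the exponent is the Euler characteristic $\chi(\Lambda)$.

Let $\Lambda^\times$ be an immersed Legendrian with one transverse double point. In a suitable Darboux chart its front is $z=\pm\frac12|x|^2$. It has the following resolutions, defined precisely in Section \ref{sec:models}.
\begin{itemize}
\item Pushing the branches off each other in the two possible directions gives embedded Legendrians $\Lambda_+$ and $\Lambda_-$. Near $x=0$ the front of $\Lambda_\pm$ is the graph of $\frac12(|x|^2\pm\e)$ together with its reflection. There is a short chord $a_\pm$, whose degree $d_\pm$ satisfies $d_++d_-=n-2$.
\item If $d_\pm=0$, Lagrangian surgery removes $a_\pm$ and gives a Legendrian $\Lambda^0_\pm$. In the front of $\Lambda^0_+$ the two sheets meet along a cusp sphere surrounding a hole. In the front of $\Lambda_-^0$ they meet at a cone point.
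\end{itemize}

\begin{theorem}\label{thm:main}
For every $n\geq 2$, $R(\Lambda)$ is a Legendrian isotopy invariant, independent of the spin structure, and satisfies the following relations in $\K$.
\begin{enumerate}
\item[(MR1)] For the resolutions of a double point,
\[
\LL^{\eta(d_+)/2}R(\Lambda_+)-\LL^{\eta(d_-)/2}R(\Lambda_-)=\delta_{d_+,0}\,R(\Lambda_+^0)-\delta_{d_-,0}\,R(\Lambda_-^0).
\]
\item[(MR2)] If $\Lambda'$ is obtained from $\Lambda$ by an ambient $k$-surgery, then
\[
R(\Lambda')=\begin{cases}(\LL-1)\,\LL^{(-1)^n/2}\,R(\Lambda),&k=0,\\ \LL^{(-1)^{n-k}/2}\,R(\Lambda),&2\leq k\leq n-2.\end{cases}
\]
\item[(MR3)] If the front of $\Lambda$ meets some ball in the product of a zig-zag with a disk, then $R(\Lambda)=0$.
\end{enumerate}
Moreover, $R$ is multiplicative for unions with disjoint Lagrangian projections, and the unknot has $R(U)=\LL^{-(-1)^n/2}(\LL-1)^{-1}$.
\end{theorem}

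For $n\geq 3$ the relation (MR1) has at most three terms. For $n=2$ the surfaces $\Lambda_-,\Lambda_+,\Lambda_-^0,\Lambda_+^0$ are the four terms of the relation (SR1) of \cite{RS}. Since $\chi(\Lambda^0_\pm)=\chi(\Lambda_\pm)-2$, counting points in (MR1) and applying (\ref{eq:aug}) gives (SR1). The relation (SR2) follows from (SR1) by the Legendrian isotopies of \cite[Proposition 6.1]{RS}, and (MR2) and (MR3) give (SR3) and (SR4). Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{RS} for every $q$. The vanishing (MR3) is well known and is listed for completeness.

\subsection{What the relations determine}

Rutherford and Sullivan ask whether their relations determine the augmentation numbers of surfaces in $\R^5$, and whether these numbers are rational functions of $q^{1/2}$ \cite[Questions 1.4 and 1.5]{RS}. Both statements are true for links in $\R^3$. In every higher dimension the values of $R$ turn out to be as varied as the target allows.

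\begin{theorem}\label{thm:span}
For every $n\geq 2$, the elements $R(\Lambda)$, with $\Lambda\subset\R^{2n+1}$ connected, span $\K$ as a module over $\Z[\LL^{\pm1/2},(\LL-1)^{-1}]$.
\end{theorem}

\begin{corollary}\label{cor:no}
Fix $n\geq 2$.
\begin{enumerate}
\item Let $q$ be a prime power and let $\Lambda_1,\dots,\Lambda_m$ be any Legendrians. There is a $\C$-valued isotopy invariant that satisfies all the identities of Theorem \ref{thm:main} with $\LL^{1/2}=q^{1/2}$, agrees with $R_\Lambda(q)$ on every $\Lambda_i$, and differs from it on some connected $\Lambda\subset\R^{2n+1}$.
\item There is a connected $\Lambda\subset\R^{2n+1}$ for which $\aug_\Lambda(q)$ is not a rational function of $q^{1/2}$, even after finitely many $q$ are discarded.
\end{enumerate}
\end{corollary}

So both questions have negative answers. Part (2) also rules out any formula for $\aug_\Lambda(q)$ as a sum over a finite set of rulings, independent of $q$, with weights rational in $q^{1/2}$; compare \cite[Question 1.6]{RS}. For surfaces there are simple examples.

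\begin{theorem}\label{thm:examples}
For every $m\geq1$ there is a Legendrian sphere in $\R^5$ with
\[
\aug(q)=(q^{1/2}-q^{-1/2})\gcd(m,q-1).
\]
There is a Legendrian torus in $\R^5$ with
\[
\aug(q)=\frac{|E(\F_q)|-3}{q-1},
\]
where $E$ is the projective cubic $y^2+y=x^3$. For each fixed $q$, every complex number is the value on this torus of some invariant satisfying the relations of \cite[Theorem 1.1]{RS}.
\end{theorem}

\subsection{Further questions}

We treat only $\Z$-graded augmentations, and we do not address the comparison with homotopy cardinalities in \cite[Question 1.7]{RS}. Theorem \ref{thm:span} describes the image of the skein module in $\K$, but we have not determined the kernel.

\begin{question}
Which linear relations among the $R(\Lambda)$ fail to follow from Theorem \ref{thm:main}?
\end{question}

\subsection{Methods and organization}

We work directly with holomorphic disks, and several ingredients have close antecedents. Over $\Z/2$, the effect of ambient surgery on the DGA was computed by Dimitroglou Rizell \cite{DRa}; see also Lowell \cite{Lo} for the critical case. Strako\v{s} \cite{St} has shown that passing through a double point induces bijections of rigid disks, and Lemma \ref{lem:cross} is a simple case of this with signs and homology classes recorded. These works already supply the main analytic input for (MR1) at $q=2$.

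For general $q$ we need two further steps. First, certain local disk counts must be known over $\Z$. We find them by transplanting them into a test Legendrian, much as Dimitroglou Rizell and Golovko use a loose sphere to fix signs in \cite{DG19}. Second, when $n=2$ the two surgeries must be compared away from trivial holonomy. For this we use a cobordism of Scharitzer and Shende \cite{SS} in both directions, together with positivity of point counts.

Theorem \ref{thm:span} is proved by imposing equations on holonomies through surgery along disks, which for $n=2$ are taken to be loose. The reduction of arbitrary equations to sums and products is the standard one from Mn\"ev-type universality theorems. For other surfaces with interesting moduli of sheaves, see the twist spuns studied by Hughes and Roy \cite{HuR}.

Section \ref{sec:dga} collects definitions and quoted results. Section \ref{sec:short} studies a short Reeb chord, and Section \ref{sec:skein} proves Theorem \ref{thm:main}. Section \ref{sec:equations} imposes equations on holonomies, and Section \ref{sec:span} proves the remaining results.

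\section{DGAs and augmentation schemes}\label{sec:dga}

\subsection{The invariant}

Write $\pi:J^1M\to T^*M$ for the Lagrangian projection and $\ell(b)$ for the length of a chord $b$. Choose a finite set $S\subset\Lambda$ meeting every component, and join each chord endpoint to $S$ by a path. The boundary of a holomorphic disk then has a class $\gamma\in H_1(\Lambda,S)$, which we write multiplicatively as $t^\gamma$. This gives a DGA $\alg(\Lambda,S)$, freely generated by the chords over the central ring $\Z[H_1(\Lambda,S)]$. If $S$ has one point on each component, it is the usual DGA, and we omit $S$.

Put $\Loc(\Lambda,S)=\Spec\Z[H_1(\Lambda,S)]$. The \textbf{augmentation scheme} $V(\Lambda,S)$ represents DGA maps from $\alg(\Lambda,S)$ to commutative rings concentrated in degree $0$. It lies in the product of $\Loc(\Lambda,S)$ with the affine space on the degree $0$ chords, and is cut out by the $\partial b$ with $|b|=1$. All schemes are given their reduced structure. Rescaling chords by monomials shows that $V(\Lambda,S)\cong V(\Lambda)\times\Gm^{|S|-b_0}$ over $\Loc(\Lambda)$. Hence
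\begin{equation}\label{eq:S}
R(\Lambda)=\LL^{-\chi^*(\Lambda)/2}(\LL-1)^{-|S|}[V(\Lambda,S)].
\end{equation}
We write $R(\Lambda;t^\gamma\neq1)$, and so on, for the same expression with $V$ replaced by the indicated locus. For schemes over $\Loc(\Lambda)$, write $X\sim X'$ if they become isomorphic over $\Loc(\Lambda)$ after each is multiplied by copies of $\A^1$ and $\Gm$.

\subsection{Quoted results}

\begin{enumerate}
\item[(F1)] \cite{EESc,EES07} For a generic almost complex structure $J$ on $T^*M$, disks with one positive puncture are regular; it suffices to perturb $J$ near that puncture. The stable tame isomorphism type of $\alg(\Lambda)$ over $\Z[H_1(\Lambda)]$ is an isotopy invariant. Changing the spin structure by $e\in H^1(\Lambda;\Z/2)$ changes the DGA by $t^\gamma\mapsto(-1)^{e(\gamma)}t^\gamma$.

\item[(F2)] \cite{EHK,DRb,Ka} Let $W\subset\R\times J^1M$ be an embedded, graded, spin exact Lagrangian cobordism with negative end $\Lambda$ and positive end $\Lambda'$. Use a generic compactly supported perturbation of the cylindrical lift of $J$. Then the signed count of rigid disks on $W$ is a DGA map $\Phi:\alg(\Lambda')\to\alg(\Lambda)$, after coefficients are extended to $\Z[H_1(W)]$.

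\item[(F3)] \cite{Ek} If $n=2$, or if the front has only cusp edge singularities, then for suitable choices rigid disks correspond bijectively to rigid gradient flow trees, with the same boundary classes.

\item[(F4)] \cite[Proposition 4.8]{EESb}, \cite{Mu}, \cite{DG19} If $\Lambda$ has a loose chart in the sense of Murphy, then $1$ is a boundary, so $V(\Lambda)=\emptyset$. A front as in (MR3) has such a chart.

\item[(F5)] \cite{DR11,DG19} Let $\Tc\subset\R^5$ be the torus whose front is a flying saucer with its two sheets joined at a cone point. It has a representative with two chords, of degrees $1$ and $2$. The first is the positive puncture of three rigid disks, whose classes are the vertices of a unimodular triangle in $H_1(\Tc)$.

\item[(F6)] \cite[Theorem 3.1 and its proof]{DG15} For $m\geq1$, the front spun $\Tc\times S^m\subset\R^{2m+5}$ has a representative with four chords, of degrees $1,2,m+1,m+2$. Projection identifies the rigid disks at the degree $1$ chord with those of $\Tc$.
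\end{enumerate}

As in \cite{NS}, a stabilization with $\partial y=z$ and $|y|=0$ multiplies $V$ by $\A^1$ and raises $\chi^*$ by $2$, while any other stabilization changes neither. So (F1) shows that $R(\Lambda)$ is an isotopy invariant independent of the spin structure. With the spin structure fixed, the $\sim$-class of $V(\Lambda)$ is also invariant, as is $R$ with any conditions imposed on holonomies.

If $\Lambda_1$ and $\Lambda_2$ have disjoint Lagrangian projections, there are no mixed chords, and so $V(\Lambda_1\sqcup\Lambda_2)=V(\Lambda_1)\times V(\Lambda_2)$. The unknot has one chord, of degree $n$, so $V(U)=\Spec\Z$. Together with (F4), this proves all of Theorem \ref{thm:main} except (MR1) and (MR2).

\section{The DGA near a short Reeb chord}\label{sec:short}

\subsection{Local models}\label{sec:models}

Let $0\leq k\leq n-1$, write $x=(u,v)\in\R^{k+1}\times\R^{n-k-1}$, and put $Q=|u|^2-|v|^2$. Fix a radial cutoff function $\phi(x)$ equal to $1$ near $0$. If $k<n-1$, let $G(r)=r^{3/2}$ on $[0,\infty)$. If $k=n-1$, let $G$ be a convex increasing function on $[-\e,\infty)$ that is a multiple of $(r+\e)^{3/2}$ near $-\e$ and equals $r/2$ for $r\geq\e$. For small $\e>0$ consider the fronts
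\[
\Sigma_\sigma:\quad z=\pm G\big(Q(x)+\sigma\phi(x)\big),\qquad -2\e\leq\sigma\leq\e .
\]
We say that $\Lambda'$ is obtained from $\Lambda$ by an \textbf{ambient $k$-surgery} if they agree outside a contact chart, in which $\Lambda=\Sigma_{-2\e}$ and $\Lambda'=\Sigma_\e$. This is the construction of \cite{DRa}. The model $\Sigma_{-2\e}$ has no chords, and $\Sigma_\e$ has one chord $a$, of degree $n-k-1$. The \emph{trace} $W$ is obtained from $\Lambda\times\R$ by adding a $(k+1)$-handle, and from $\Lambda'\times\R$ by adding an $(n-k)$-handle.

For a double point, take $k=n-1$. Define $\Lambda_+$ by $\Sigma_\e$ and, if $d_+=0$, define $\Lambda_+^0$ by $\Sigma_{-2\e}$. The Legendre transformation
\[
\psi(x,y,z)=(y,-x,z-x\cdot y)
\]
preserves $dz-y\,dx$ and exchanges the two branches $z=\pm\frac12|x|^2$. Define $\Lambda_-$ and $\Lambda_-^0$ in the same way, using the chart composed with $\psi$. Thus $\Lambda_\pm$ is an ambient $(n-1)$-surgery on $\Lambda^0_\pm$. Since $G$ is convex, $\psi$ carries the hole to a two-sheeted front with a cone point. Consequently, changing the chart by $\psi$ exchanges the two descriptions of $\Lambda_+^0$ and $\Lambda_-^0$. If the upper and lower sheets of $\Lambda_+$ have Maslov potentials $\mu_1$ and $\mu_2$, then $d_+=\mu_1-\mu_2-1$ and $d_-=\mu_2-\mu_1+n-1$.

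The isotopy classes do not change when $\e$ and the support of $\phi$ are shrunk. After a contact isotopy we may therefore assume the following. The chart preserves the contact form. A ball $B\subset T^*M$ about the image of the origin meets $\pi(\Lambda)$ only in the model, and all modifications occur over the concentric ball $\frac12B$. All other chords, called \textbf{long}, are nondegenerate and independent of $\e$. We take $S$ outside the chart, containing the endpoints of the long chords and meeting every component of the complement of the chart.

Choose also a small ball about each long double point. By the monotonicity lemma there is a constant $c>0$ with the following property.
\begin{enumerate}
\item[(M)] A holomorphic disk that crosses the shell $B\setminus\frac12B$, or the corresponding shell about a long double point, has area at least $c$.
\end{enumerate}
The Lagrangian boundary condition in these shells is fixed. So $c$ is independent of $\e$, and uniform for $J$ near a given structure.

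\subsection{Passing through a double point}

\begin{lemma}\label{lem:cross}
Let $J^\times$ be generic for $\Lambda^\times$. For small $\e$ and generic $J$ near $J^\times$, there is an isomorphism over $\Loc(\Lambda_+,S)=\Loc(\Lambda_-,S)$,
\[
V(\Lambda_+,S)|_{a_+=0}\cong V(\Lambda_-,S)|_{a_-=0}.
\]
\end{lemma}

\begin{proof}
A disk with positive puncture at $a_\pm$ has no negative punctures, and by (M) it stays in $B$. Its boundary would have to pass from one local branch to the other without a corner. Hence $\partial a_\pm=0$.

Let $p$ be the image of the double point. As $\e\to0$, both Lagrangian immersions $\pi|_{\Lambda_\pm}$ converge smoothly to $\pi|_{\Lambda^\times}$. Choose $J^\times$ regular for disks on $\Lambda^\times$ with one positive puncture and all punctures long. Consider a Gromov limit of rigid disks on $\Lambda_\pm$ with only long punctures, as $\e\to0$ and $J\to J^\times$.

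Suppose the limit had a node at $p$ or at a smooth boundary point. The node would cut off a subtree not containing the positive puncture. Since $p$ has length zero, the area of this subtree is minus the total length of its external punctures. So the subtree would be constant and have no such punctures, contradicting stability. All nodes are therefore at long chords, and regularity and the dimension formula exclude these as usual.

It follows that the rigid disks on $\Lambda_\pm$ with only long punctures are exactly the perturbations of those on $\Lambda^\times$. Homology classes are preserved. So are signs, because they involve only the spin structure and the capping data at long chords. Hence $\alg(\Lambda_+,S)/(a_+)\cong\alg(\Lambda_-,S)/(a_-)$.
\end{proof}

\subsection{A test Legendrian}\label{sec:test}

Let $Y^\times\subset\R^{2n+1}$ be an immersed sphere with front $z=\pm F(x)$ over a ball, closing up along a cusp sphere. We take $F=\frac12|x|^2$ near $0$ and $F>0$ at all other interior points. We let $F$ have two further critical points $m_1$ and $m_n$, of indices $1$ and $n$, obtained by perturbing a sphere of maxima. These are chords of degrees $1$ and $n$, and $d_+=0$.

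Put $T_0=Y_+^0\cong S^1\times S^{n-1}$, and let $\nu$ be the class of the $S^1$ factor. Opening the hole until it swallows $m_1$ shows that $T_0$ is an ambient $(n-2)$-surgery on the unknot, with new chord $m_1$ and belt circle $\nu$. For $n=2$ we have $T_0=\Ts$, the standard torus, and $Y_-^0=\Tc$.

\begin{lemma}\label{lem:test}
We have $V(Y_-)=\emptyset$ and $V(T_0)\sim\{t^\nu=\varsigma\}$, where the sign $\varsigma$ depends on the spin structure.
\end{lemma}

\begin{proof}
We use (F3). With only two sheets, flow trees are flow lines along which the height difference stays positive. Two descending lines leave $m_1$. The outward one ends on the cusp sphere. In $T_0$ the inward one also ends on a cusp sphere, so $\partial m_1=\pm1\pm t^\nu$ up to a unit. In $Y_-$ it reaches the locus where the sheets cross and does not contribute, so $\partial m_1$ is a unit.
\end{proof}

\subsection{Ambient surgery}

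Write $\Loc(W,S)=\Spec\mathcal B$, where $\mathcal B=\Z[H_1(W,\R\times S)]$.

\begin{proposition}\label{prop:surgery}
Let $\Lambda'$ be an ambient $k$-surgery on $\Lambda$, with spin structures induced from one on $W$. For small $\e$ and generic $J$ near a given structure, there is an isomorphism over $\Loc(\Lambda',S)$,
\[
V(\Lambda,S)\times_{\Loc(\Lambda,S)}\Loc(W,S)\;\cong\;\begin{cases}V(\Lambda',S),&k\leq n-2,\\ V(\Lambda',S)|_{a\neq0},&k=n-1.\end{cases}
\]
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} \emph{A short cobordism.} Choose $\tau>0$ with $(e^{2\tau}-1)\ell(b)<c$ for all long $b$. Then take $\e$ so small that $e^{2\tau}\ell(a)$ is less than $c$ and less than every long length. Let $\sigma(s)$ increase from $-2\e$ to $\e$ on $[e^{-\tau},e^\tau]$, and be constant outside this interval. Denote by $z=f(x,s)$ the multivalued front of the Legendrian with parameter $\sigma(s)$.

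The front $s f(x,s)$ defines a Legendrian in $J^1(M\times\R_{>0})$. It has no Reeb chords, because $s\,\ell(b)$ has positive $s$-derivative for every chord $b$ of a slice. Its Lagrangian projection is therefore an embedded cobordism
\[
W=\big\{(t,x,y,z)=(\log s,\ x,\ \partial_xf,\ \partial_s(sf))\big\}\subset\R\times J^1M.
\]
It is cylindrical for $|t|\geq\tau$ and away from $\frac12B$. With $\alpha=dz-y\,dx$, we have $e^t\alpha|_W=d(s^2\partial_sf)$, and this primitive vanishes on both ends. Let $\Phi$ be the map from (F2), with coefficients in $\mathcal B$.

\medskip
\noindent\textbf{Step 2.} \emph{Long chords.} Use the cylindrical lift of $J$, so that disks on $W$ project to holomorphic disks in $T^*M$. Let $w(t)$ equal $e^t$ on $[-\tau,\tau]$ and be constant outside it. For a disk $u$ with positive puncture $b$ and negative punctures $b_i$, Stokes' theorem gives
\[
\int u^*d(w\alpha)=e^\tau\ell(b)-e^{-\tau}\sum\ell(b_i).
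\]
The integrand is at least $e^{-\tau}u^*d\alpha$. Hence the projection of $u$ has area at most $e^{2\tau}\ell(b)-\sum\ell(b_i)$.

Suppose $b$ is long and $\sum\ell(b_i)\geq\ell(b)$. By (M), the projection stays in the ball about $b$, over which $W$ is cylindrical. It then has zero area, so $u$ is the trivial strip, which is regular. Similarly, a disk with positive puncture $a$ has no negative punctures and stays over $B$. By compactness, both conclusions about the counts survive a small perturbation of the almost complex structure. Therefore
\begin{equation}\label{eq:triangular}
\Phi(b)=\pm b+(\text{words of total length}<\ell(b)),\qquad \Phi(a)\in\mathcal B.
\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{The local counts.} The disks that contribute to $\Phi(a)$ or $\partial a$ lie over $B$, where $W$ is a contractible handle with a unique spin structure. Up to one overall signed monomial, these counts depend only on the local data $B,\phi,\e,\tau$ and the almost complex structure over $B$. We may use the same local data for the given surgery and for a surgery from Section \ref{sec:test}, so it is enough to compute in the latter.

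Suppose $k=n-1$. Then $H_1(W,\R\times S)=H_1(\Lambda',S)\oplus\Z\mu$, where $\mu$ runs once through the handle, and $\Phi(a)=\pm Nt^\mu$ for an integer $N$. Consider the surgery from $T_0$ to $Y_+$ and a prime $p$. By Lemma \ref{lem:test}, $T_0$ has an $\F_p$-augmentation whose holonomy extends over $W$; when $n=2$ we choose it trivial on the $S^{n-1}$ factor. Composing with $\Phi$ gives an augmentation of $Y_+$. Its value on $a$ is nonzero by Lemma \ref{lem:cross}, because $V(Y_-)=\emptyset$. So no prime divides $N$, and $N=\pm1$.

Suppose $k\leq n-2$. Then $\Phi(a)=0$ for degree reasons. The constant $\partial a$ maps to $0$ in $\mathcal B$, since $\Phi\partial a=\partial\Phi a=0$. When $k=n-2$, it is a unit times $h(t^\lambda)$, where $\lambda$ is the belt circle and $h$ is a Laurent polynomial depending only on the local data. In the surgery from $U$ to $T_0$ we get $V(T_0)=\{h(t^\nu)=0\}$. By Lemma \ref{lem:test}, $h$ has exactly one root in any field, and this root is $1$ because $\lambda$ bounds in $W$. So in general $t^\lambda=1$ on $V(\Lambda',S)$.

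\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.} The quotient of $\alg(\Lambda',S)\otimes\mathcal B$ by $a-\Phi(a)$ is a DGA freely generated over $\mathcal B$ by the long chords. By (\ref{eq:triangular}), $\Phi$ maps it isomorphically onto $\alg(\Lambda,S)\otimes\mathcal B$. It remains to identify its augmentation scheme.

If $k=n-1$, this scheme is $V(\Lambda',S)|_{a\neq0}$, since $\mathcal B=\Z[H_1(\Lambda',S)][t^{\pm\mu}]$ and $a=\pm t^\mu$. If $k\leq n-2$, it is the restriction of $V(\Lambda',S)$ to $\Loc(W,S)$. The latter is all of $\Loc(\Lambda',S)$ for $k<n-2$, and is the locus $t^\lambda=1$ for $k=n-2$. In both cases the restriction is all of $V(\Lambda',S)$.
\end{proof}

\begin{corollary}\label{cor:surgery}
In the setting of Proposition \ref{prop:surgery}, let $*$ be the condition $t^\gamma=1$ if $k=1$, where $\gamma$ is the attaching circle, and the empty condition otherwise.
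\begin{enumerate}
\item If $k=0$, then $R(\Lambda')=(\LL-1)\LL^{(-1)^n/2}R(\Lambda)$. If the surgery joins two different components, then $V(\Lambda')\sim V(\Lambda)$.
\item If $1\leq k\leq n-2$, then $R(\Lambda')=\LL^{(-1)^{n-k}/2}R(\Lambda;*)$.
\item If $k=n-1$, then $\LL^{1/2}R(\Lambda';a\neq0)=R(\Lambda;*)$.
\end{enumerate}
Conditions on the holonomies of loops outside the chart may be added to both sides.
\end{corollary}

\begin{proof}
Up to homotopy, $W$ is $\Lambda$ with a $(k+1)$-cell attached. So $\Loc(W,S)$ is $\Loc(\Lambda,S)\times\Gm$ for $k=0$, the locus $t^\gamma=1$ for $k=1$, and $\Loc(\Lambda,S)$ for $k\geq2$. Now apply (\ref{eq:S}) and $\chi^*(\Lambda')=\chi^*(\Lambda)+(-1)^{n-k-1}$.
\end{proof}

\section{Proof of the skein relations}\label{sec:skein}

A spin structure on a surface determines a function $\kappa:H_1\to\Z/2$ with
\[
\kappa(\gamma+\delta)=\kappa(\gamma)+\kappa(\delta)+\gamma\cdot\delta .
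\]
It vanishes on an embedded circle exactly when the spin structure extends over a $2$-handle attached along that circle \cite{Jo}. Changing the spin structure by $e$ adds $e$ to $\kappa$.

When $n=2$, let $\lambda\subset\Lambda_\pm^0$ denote the circle around the neck. This is the cusp circle of the hole, or the preimage of the cone point. The spin structure induced from the trace has $\kappa(\lambda)=0$.

\subsection{The cone point torus}

\begin{lemma}\label{lem:cone}
There are a basis $\lambda,\mu$ of $H_1(\Tc)$, with $\lambda$ the neck circle, and a spin structure with $\kappa(\lambda)=0$, for which the representative in (F5) has
\[
V(\Tc)=\{t^\lambda+t^\mu=1\},\qquad \chi^*(\Tc)=0.
\]
\end{lemma}

\begin{proof}
By (F5), $V(\Tc)$ is defined by a sum of three signed monomials. Since $\Tc=Y_-^0$ and $V(Y_-)=\emptyset$, Proposition \ref{prop:surgery} shows that this sum has no zero with $t^\lambda=1$. Setting $t^\lambda=1$ must therefore leave a multiple of a single monomial.

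The three exponents are not collinear. So two of the terms cancel when $t^\lambda=1$; that is, they have opposite signs and their exponents differ by a multiple of $\lambda$. By unimodularity, the sum is a unit times $1-t^\lambda\pm t^\mu$ for a basis $\lambda,\mu$. Changing the spin structure on $\mu$ adjusts the last sign.
\end{proof}

\subsection{Comparing the two surgeries on a surface}

\begin{proposition}\label{prop:mutation}
If $n=2$, $d_\pm=0$ and $\kappa(\lambda)=0$ on both $\Lambda^0_+$ and $\Lambda^0_-$, then
\[
R(\Lambda_+^0;t^\lambda\neq1)=R(\Lambda_-^0;t^\lambda\neq1).
\]
\end{proposition}

\begin{proof}
By (F1), each side is the same for all spin structures with $\kappa(\lambda)=0$.

We use the cobordism of \cite[Section 3]{SS}. Place a small copy of $\Tc$ in the hole of $\Lambda_+^0$, and let $\lambda_T$ be its outer cusp circle, which is isotopic to its neck circle. An annular gap separates the two fronts. Bridge the gap by a $0$-surgery to obtain $\Lambda_1$. The remaining hole has boundary $\gamma=\lambda-\lambda_T$, with $\kappa(\gamma)=0$. Fill it by a $1$-surgery to obtain $\Lambda_2$, with new chord $a$.

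In the chart, $\Lambda_2$ has a front $z=\pm F(x)$ with a cone point at the origin and $F>0$ elsewhere. The same is true of $\Lambda_-^0$. Interpolating between the two functions shows that $\Lambda_2$ is isotopic to $\Lambda_-^0$, with $\lambda$ going to the neck circle.

The torus can be shrunk and moved until its Lagrangian projection is disjoint from that of $\Lambda_+^0$. By monotonicity, its DGA is then the same as in $\R^5$. Corollary \ref{cor:surgery}(3) and (1) give
\begin{align*}
\LL^{1/2}R(\Lambda_2;\,t^\lambda\neq1,\,a\neq0)&=R(\Lambda_1;\,t^\lambda\neq1,\,t^\gamma=1)\\
&=(\LL-1)\LL^{1/2}R(\Lambda_+^0\sqcup\Tc;\,t^\lambda\neq1,\,t^{\lambda_T}=t^\lambda)\\
&=\LL^{1/2}R(\Lambda_+^0;\,t^\lambda\neq1).
\end{align*}
The last equality holds because, by Lemma \ref{lem:cone}, $t^{\lambda_T}$ maps $V(\Tc)$ isomorphically onto $\Gm\setminus\{1\}$. Thus
\[
R(\Lambda_-^0;t^\lambda\neq1)=R(\Lambda_+^0;t^\lambda\neq1)+\omega[X],
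\]
where $X\subset V(\Lambda_2)$ is the locus $t^\lambda\neq1$, $a=0$, and $\omega$ is a monomial in $\LL^{\pm1/2}$ and $(\LL-1)^{\pm1}$.

Repeat the argument in the chart composed with $\psi$. This gives the same identity with the two surgeries exchanged and a remainder $\omega'[X']$. Hence $\omega[X]+\omega'[X']=0$. Counting points shows that $X(\F_q)=\emptyset$ for every $q$. A nonempty scheme of finite type over $\Z$ has a point over some finite field, so $X=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $k\neq1$, the spin structure of $\Lambda$ extends over the trace of a $k$-surgery. So (MR2) follows from Corollary \ref{cor:surgery}.

For (MR1), give $\Lambda_\pm$ the spin structure of $\Lambda^\times$. When $d_\pm=0$, extend it over the trace, which is obtained from $\Lambda_\pm\times\R$ by adding a $1$-handle. Choose $\e$ and $J$ so that Lemma \ref{lem:cross} and Proposition \ref{prop:surgery} both apply. Let $\chi_0$ be the contribution of the long chords to $\chi^*$. By Lemma \ref{lem:cross},
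\[
R_0=\LL^{-\chi_0/2}(\LL-1)^{-|S|}\big[V(\Lambda_\pm,S)|_{a_\pm=0}\big]
\]
does not depend on the sign. The locus $a_\pm\neq0$ is empty unless $d_\pm=0$. Hence Corollary \ref{cor:surgery}(3) gives
\[
\LL^{\eta(d_\pm)/2}R(\Lambda_\pm)=R_0+\delta_{d_\pm,0}\,R(\Lambda^0_\pm;*).
\]
Subtract the two identities. If $n\geq3$, the condition $*$ is empty and we obtain (MR1). If $n=2$, then $d_+$ and $d_-$ vanish together and $*$ is the condition $t^\lambda=1$. In that case (MR1) follows from Proposition \ref{prop:mutation}. \qed

\section{Imposing equations on holonomies}\label{sec:equations}

From now on Legendrians lie in $\R^{2n+1}$. We form a connected sum by separating the summands, shifting their Maslov potentials as needed, and joining two cusp edges by a $0$-surgery. By Corollary \ref{cor:surgery}(1),
\[
V(\Lambda_1\#\Lambda_2)\sim V(\Lambda_1)\times V(\Lambda_2).
\]

\subsection{Killing a curve}

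\begin{lemma}\label{lem:kill}
Let $\gamma\subset\Lambda$ be an embedded circle, with $\kappa(\gamma)=0$ if $n=2$. There is an ambient $1$-surgery $\Lambda'$ along $\gamma$ such that
\[
V(\Lambda')\sim V(\Lambda)|_{t^\gamma=1},\qquad R(\Lambda')=\LL^{(-1)^{n-1}/2}R(\Lambda;t^\gamma=1).
\]
\end{lemma}

\begin{proof}
Choose a normal framing $\nu_1,\dots,\nu_{n-1}$ of $\gamma$ for which the spin structure extends over a $2$-handle. This is always possible for $n\geq3$, and it is the hypothesis for $n=2$. Attach to $\gamma$ an isotropic collar in the direction $J\nu_1$.

The unitary frame $(\dot\gamma,J\nu_1,\nu_2,\dots,\nu_{n-1})$ of the contact hyperplanes is a null-homotopic loop in $U(n)$, because the Maslov class vanishes. By the $h$-principle for isotropic immersions \cite{EM}, the collar extends to an immersed isotropic disk, with $\nu_2,\dots,\nu_{n-1}$ extending to a Lagrangian frame of its symplectic normal bundle. Since $2+n<2n+1$, a generic such disk is embedded and has interior disjoint from $\Lambda$. It is then a surgery disk in the sense of \cite{DRa}, and defines an ambient $1$-surgery. For $n\geq3$ the lemma now follows from Proposition \ref{prop:surgery} and Corollary \ref{cor:surgery}(2).

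For $n=2$ we must also arrange that $V(\Lambda')|_{a=0}=\emptyset$, and we do so by changing the disk. Work in a standard neighborhood of the disk. Here $\Lambda$ has a front $z=\pm F(|x|)$ with a hole $|x|<r_0$, and the disk is the zero section over the hole.

Replace it by a disk $D$ that is the zero section for $|x|\geq r_0/2$ and has a ring of zig-zags further in, obtained by rotating a zig-zag in a radial slice. Take the height of the zig-zag to be very small compared with the chart. Perturb $D$ so that its chords are nondegenerate and have distinct lengths. Higher sheets of $D$ have higher Maslov potential, so every chord $e$ of $D$ has $|e|\geq0$.

Surgery along $D$ fills the hole with two push-offs $D_\pm$ of $D$. These are the $1$-jets of $\pm H$ in a standard neighborhood of $D$. Here $H$ is a small positive function whose only critical point is a minimum. It is radial and increasing for $|x|\geq r_0/2$, where it joins $F$. The minimum is the chord $a$, and the Maslov potential of $D_+$ exceeds that of $D_-$ by $1$.

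Now move $D_+$ down and $D_-$ up over $|x|\leq r_0/2$, cutting off the motion by a non-increasing function of $|x|$. No double point appears over $|x|\geq r_0/2$, because there the height difference remains strictly increasing in $|x|$. Double points thus occur exactly when a chord from $D_-$ up to $D_+$ shrinks to zero. The first such chord is $a$. Each later one lies near a chord $e$ of $D$ and has degree $|e|+1\neq0$. These degrees are determined by the gradings of the two branches, so they may be computed in our chart.

At the end of the motion, the fronts of $D_+$ and $D_-$ are disjoint over $|x|\leq r_0/2$. The zig-zag of $D_+$ is small compared with the chart, so it gives a loose chart. The final Legendrian therefore has $V=\emptyset$ by (F4).

When the vanishing chord has nonzero degree, Lemma \ref{lem:cross} identifies $V$ before the crossing with a closed subscheme of $V$ after it. Going backwards, we find that $V=\emptyset$ just after the first crossing. Applying Lemma \ref{lem:cross} to that crossing gives $V(\Lambda')|_{a=0}=\emptyset$. Proposition \ref{prop:surgery} and Corollary \ref{cor:surgery}(3) finish the proof.
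\end{proof}

\begin{corollary}\label{cor:isotropic}
Let $\Lambda\subset\R^5$ be connected, and let $\gamma_1,\dots,\gamma_k$ be a basis of an isotropic direct summand of $H_1(\Lambda)$. There is a connected surface $\Lambda'$, with genus smaller by $k$, such that
\[
R(\Lambda')=\LL^{-k/2}R\big(\Lambda;\ t^{\gamma_i}=(-1)^{\kappa(\gamma_i)}\text{ for all }i\big).
\]
\end{corollary}

\begin{proof}
The $\gamma_i$ extend to a symplectic basis, so they are represented by disjoint embedded circles with connected complement. Change the spin structure by a class $e$ with $e(\gamma_i)=\kappa(\gamma_i)$, and apply Lemma \ref{lem:kill} $k$ times.
\end{proof}

\subsection{Arbitrary monomial equations}

Let $\mathcal I\subset\K$ be the span appearing in Theorem \ref{thm:span}. On a surface we can only kill classes that do not intersect one another. The next proposition removes this restriction, at the cost of taking linear combinations.

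\begin{proposition}\label{prop:equations}
Let $\Lambda\subset\R^{2n+1}$ be connected, with $V(\Lambda)\sim X$. For any classes $\gamma_1,\dots,\gamma_k\in H_1(\Lambda)$ and signs $\varsigma_1,\dots,\varsigma_k$, the class of the locus $\{t^{\gamma_i}=\varsigma_i\text{ for all }i\}\subset X$ lies in $\mathcal I$.
\end{proposition}

\begin{proof}
Suppose $n\geq3$. Take the connected sum with a copy of $T_0$, with the spin structure for which $t^\nu=-1$. Apply Lemma \ref{lem:kill} successively to disjoint circles representing $\gamma_i$ if $\varsigma_i=1$, and $\gamma_i+\nu$ if $\varsigma_i=-1$. The result is connected, and its invariant is the required class times a monomial in $\LL^{\pm1/2}$ and $(\LL-1)^{\pm1}$.

Suppose $n=2$. We use two auxiliary tori, each with a basis $\alpha,\beta$ satisfying $\kappa(\alpha)=\kappa(\beta)=0$. The first is $\Ts$, with $\beta$ the belt circle of the $0$-surgery on the unknot. By Proposition \ref{prop:surgery},
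\begin{equation}\label{eq:std}
V(\Ts)\sim\{t^\beta=1\}.
\end{equation}

For the second, take the connected sum of $\Tc$ with a translate of itself. Use the spin structure of Lemma \ref{lem:cone} on both, and call the two bases $\lambda,\mu$ and $\lambda',\mu'$. Kill $\lambda+\lambda'$ using Lemma \ref{lem:kill}. The result is a torus $T^\circ$ with basis $\alpha=\lambda$ and $\beta=\mu-\mu'-\lambda$. Up to $\sim$, its augmentation scheme is parametrized by $z=t^\alpha\neq0,1$, and
\[
t^\beta=\frac{1-z}{(1-z^{-1})z}=-1.
\]
Also $\kappa(\beta)=\kappa(\mu)+\kappa(\mu')+\kappa(\lambda)+\lambda\cdot\mu=1$. After changing the spin structure on $\beta$, we have $\kappa(\alpha)=\kappa(\beta)=0$ and
\begin{equation}\label{eq:circ}
V(T^\circ)\sim\{t^\beta=1,\ t^\alpha\neq1\}.
\end{equation}
The difference of the loci in (\ref{eq:std}) and (\ref{eq:circ}) is the single point $t^\alpha=t^\beta=1$.

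Form $\Lambda\#E_1\#\cdots\#E_{2k}$, where each $E_j$ is $\Ts$ or $T^\circ$. Choose the sign of $\alpha_j$ so that $\alpha_j\cdot\beta_j=1$. Put
\[
\gamma_i'=\gamma_i+\alpha_i-\sum_{j<i}(\gamma_j\cdot\gamma_i)\beta_j+s_i(\alpha_{k+i}+\beta_{k+i}),
\]
where $s_i\in\{0,1\}$ satisfies $(-1)^{\kappa(\gamma_i)+s_i}=\varsigma_i$. For $j<i$ we have $\gamma'_j\cdot\gamma_i'=0$. The terms $\alpha_i$ show that the $\gamma'_i$ form a basis of a direct summand. Moreover, $\kappa(\gamma_i')=\kappa(\gamma_i)+s_i$.

By Corollary \ref{cor:isotropic}, $\mathcal I$ contains the class of
\[
\{t^{\gamma_i'}=\varsigma_i\text{ for all }i\}\subset X\times X_1\times\cdots\times X_{2k}
\]
whenever each $X_j$ is the locus in (\ref{eq:std}) or in (\ref{eq:circ}). By inclusion--exclusion, the same holds when every $X_j$ is the point $t^{\alpha_j}=t^{\beta_j}=1$. In that case $t^{\gamma_i'}=t^{\gamma_i}$.
\end{proof}

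\section{The span of the invariant and examples}\label{sec:span}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Put $P=\A^1\setminus\{0,1\}$. We first show that $K_0(\mathit{Sch}/\Z)$ is additively generated by schemes of the form
\begin{equation}\label{eq:monomial}
\Big\{z\in P^g\ \Big|\ \prod_j z_j^{a_{ij}}(1-z_j)^{b_{ij}}=\varsigma_i,\quad 1\leq i\leq k\Big\},
\end{equation}
with $a_{ij},b_{ij}\in\Z$ and $\varsigma_i=\pm1$. It is generated by affine schemes. After adding variables, any affine scheme is defined by equations of the forms $u=1$, $uv=w$ and $u+v=w$.

Stratify according to whether each variable equals $0$, equals $1$, or lies in $P$. On a stratum, each equation is vacuous, inconsistent, or a signed monomial equation, with one exception: $u+v=w$ with $u,v,w$ all nonzero. Introducing $z=u/w\in P$ replaces this equation by the monomial equations $zw=u$ and $(1-z)w=v$. So every nonempty stratum has the form (\ref{eq:monomial}).

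Let $T=\Tc$ if $n=2$, and $T=\Tc\times S^{n-2}$ if $n\geq3$. By Lemma \ref{lem:cone} and (F6), $V(T)$ is defined by three signed monomials whose exponents form a unimodular triangle in $H_1(\Tc)$. For a suitable spin structure, therefore, $V(T)$ is a copy of $P$ on which $z$ and $1-z$ are both holonomies. When $n=3$ there is an extra factor $\Gm$, which contributes only a power of $\LL-1$ below.

Apply Proposition \ref{prop:equations} to the connected sum of $g$ copies of $T$, or to $U$ if $g=0$. It shows that the class of (\ref{eq:monomial}) lies in $\mathcal I$. Hence $\mathcal I=\K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:no}]
(1) By Theorem \ref{thm:main}, any ring homomorphism $\K\to\C$ with $\LL^{1/2}\mapsto q^{1/2}$ turns $R$ into an invariant satisfying the relations. By the rationality of zeta functions \cite{Dw}, each scheme $X$ has a unique expression
\[
|X(\F_{q^r})|=\sum_{\zeta\in\C^*}m_\zeta\,\zeta^r\qquad(r\geq1),
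\]
where the $m_\zeta$ are integers, almost all zero. For a group homomorphism $\theta:\C^*\to\C^*$ with $\theta(q)=q$, the rule $[X]\mapsto\sum m_\zeta\,\theta(\zeta)$ is a ring homomorphism sending $\LL$ to $q$. Extend it to $\K$ by $\LL^{1/2}\mapsto q^{1/2}$.

Let $A\subset\C^*$ be the subgroup generated by $q$ and the finitely many $\zeta$ that occur for the $V(\Lambda_i)$. Choose a prime $d$ such that $A$ contains no nontrivial $d$-th root of unity. Since $\C^*$ is divisible, there is a $\theta$ that is the identity on $A$ and sends all $d$-th roots of unity to $1$. The resulting invariant agrees with $R_\Lambda(q)$ on each $\Lambda_i$.

For $X=\Spec\F_{q^d}$, the $\zeta$ that occur are the $d$-th roots of unity, all with the same positive multiplicity. So the new homomorphism is positive on $[X]$, whereas $|X(\F_q)|=0$. By Theorem \ref{thm:span}, the two homomorphisms differ on some $R(\Lambda)$ with $\Lambda\subset\R^{2n+1}$ connected.

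(2) Suppose not. Then by Theorem \ref{thm:span}, the number of $\F_q$-points of $\Spec\F_2$ would be a rational function of $q^{1/2}$ for large $q$. But this number takes each of the values $0$ and $1$ infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The torus $\Ts$ has $\chi^*=0$ and $V=\{t^\beta=1\}$. Apply Corollary \ref{cor:isotropic} to the class $m\alpha+\beta$, on which $\kappa\equiv m\pmod 2$. The resulting equation is $(-t^\alpha)^m=1$. We obtain a sphere with
\[
R=\LL^{-1/2}(\LL-1)^{-1}\big[\{w^m=1\}\big],
\]
and (\ref{eq:aug}) gives the first formula.

Next apply Corollary \ref{cor:isotropic} to the class $\lambda+\mu-3\alpha$ on $\Tc\#\Ts$. With $z=t^\lambda$ and $w=t^\alpha$, the equation is $z(1-z)=\pm w^3$. After changing signs of the variables, this is the curve $y^2+y=x^3$ with $x\neq0$, which is the complement of three disjoint sections of $E$. Using Corollary \ref{cor:surgery}(1) for the connected sum, we obtain a torus with
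\[
R=\LL^{-1/2}\cdot(\LL-1)\LL^{1/2}\cdot(\LL-1)^{-2}\big([E]-3\big)=\frac{[E]-3}{\LL-1}.
\]
This gives the second formula.

Finally, for $u,v\in\C$ with $uv=q$, the Hodge--Deligne polynomial of the complex points defines a homomorphism $\K\to\C$ with $\LL^{1/2}\mapsto q^{1/2}$. It sends $[E]$ to $(1-u)(1-v)$. Apply it to $(\LL-1)^{\chi(\Lambda)}R(\Lambda)$. The result satisfies the relations of \cite[Theorem 1.1]{RS}, and its value on the torus is $(q-2-u-v)/(q-1)$. Since $u+v$ can be any complex number, so can this value.
\end{proof}

\end{document}
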